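\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\Expec}{\mathrm E}
\newcommand{\Probgr}{\mathfrak P}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\rt}{\mathfrak r_t}
\newcommand{\tchi}{\widetilde\chi(\varrho)}

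\begin{document}

\title[The PAM on a Galton-Watson tree: a short proof]
{The parabolic Anderson model on a Galton-Watson tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Den Hollander, K\"onig and dos Santos found the almost sure growth rate of the total mass, up to an error $o(1)$, for the parabolic Anderson model with double-exponential potential on a Galton-Watson tree with bounded degrees. Their upper bound rests on a path expansion. We give a short, self-contained proof of their theorem under the same hypotheses. The idea is to reward each jump that the random walk makes between two sites of low potential. The reward hardly moves the top of the spectrum, so that Markov's inequality gives the exact cost of reaching a distant island. An independent appendix shows that the regular tree of minimal degree solves the associated variational problem for all values of the parameter.
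\end{abstract}

\maketitle

\section{Introduction and main results}

Section~\ref{ss:intro} recalls the problem and the earlier work on it, and Section~\ref{ss:PAM} fixes notation. The theorems are stated in Section~\ref{ss:results}. Section~\ref{ss:discussion} explains the proof and compares it with the known one.

\subsection{The PAM and intermittency}
\label{ss:intro}

In the \emph{parabolic Anderson model (PAM)}, mass diffuses and grows at a random rate $\xi$ that depends on the site. At large times most of the mass sits on a few \emph{islands} where $\xi$ is exceptionally high. This effect, \emph{intermittency}, is the subject of the monograph \cite{K16}. For i.i.d.\ potentials on $\Z^d$ with double-exponential tails, G\"artner and Molchanov \cite{GM98} expressed the growth rate of the total mass through the height of the islands and a variational problem for their shape.

Den Hollander, K\"onig and dos Santos \cite{HKS21} proved the corresponding theorem on a Galton-Watson tree. There the cost of travelling to an island is of the same order as the contribution of its shape, and so it must be estimated sharply. They did this by adapting the path expansions of \cite{BKS18,MP16}. The later papers \cite{HW22}, on unbounded degrees with very light tails, and \cite{W23}, on the normalised Laplacian, use the same expansion. We know of no earlier proof that avoids it, and our purpose is to give one.

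\subsection{The PAM on a graph}
\label{ss:PAM}

Let $G=(V,E,\cO)$ be a connected graph of bounded degree with root $\cO$. Write $x\sim y$ for neighbours, and let $(\Delta f)(x)=\sum_{y\sim x}[f(y)-f(x)]$. Let $X=(X_t)_{t\ge0}$ be the random walk with generator $\Delta$, and let $\E_x$ denote expectation given $X_0=x$. The PAM is the equation $\partial_tu=\Delta u+\xi u$ with $u(\cdot,0)=\delta_\cO$. As in \cite{HKS21}, we work with the Feynman-Kac form of its non-negative solution and of the \emph{total mass}:
\begin{equation}
\label{e:FK}
u(x,t)=\E_\cO\Big[\ee^{\int_0^t\xi(X_s)\,\dd s}\,\one\{X_t=x\}\Big],
\qquad U(t):=\sum_{x\in V}u(x,t).
\end{equation}
The potential $\xi=(\xi(x))_{x\in V}$ is i.i.d., with law $\Prob$ and expectation $\Expec$.

\medskip\noindent
{\bf Assumption (DE).} The potential is non-negative, and there is a $\varrho\in(0,\infty)$ such that $\Prob(\xi(x)>h)=\exp\{-\ee^{h/\varrho}\}$ for all large $h$.

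\medskip\noindent
The tail condition can be rewritten as
\begin{equation}
\label{e:tail}
\Prob\big(\ee^{\xi(x)/\varrho}>h\big)=\ee^{-h}\qquad\text{for all large }h.
\end{equation}
To a probability measure $p$ on $V$ we associate its energy and its entropy,
\[
I_G(p):=\sum_{\{x,y\}\in E}\big(\sqrt{p(x)}-\sqrt{p(y)}\,\big)^2,
\qquad J(p):=-\sum_{x\in V}p(x)\log p(x),
\]
and we put $\chi_G(\varrho):=\inf_p\,[I_G(p)+\varrho J(p)]\in[0,\infty)$.

\subsection{Results: Galton-Watson trees}
\label{ss:results}

Let $D_0$ and $D_g$ be random variables with values in $\N=\{1,2,\dots\}$. In the Galton-Watson tree $\GW=(V,E,\cO)$ the root has $D_0$ children, and every other vertex independently has a number of children distributed as $D_g-1$. The law of $\GW$ is denoted by $\Probgr$. No condition is placed on $D_0$.

\medskip\noindent
{\bf Assumption (BD).} The set $\supp(D_g)$ is finite, its minimum $d_{\min}$ is at least $2$, and the mean of $D_g-1$ equals $\ee^\vartheta$ with $\vartheta>0$.

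\medskip
Write $|x|$ for the generation of $x$, $Z_r$ for the size of generation $r$, and $B_r:=\{x\in V\colon |x|\le r\}$. The Kesten-Stigum theorem \cite{KS66} implies that, for a bounded offspring law with mean $\mu>1$ and no mass at $0$, the size of generation $r$ divided by $\mu^r$ converges almost surely to a limit in $(0,\infty)$. Applied to the subtrees of the children of $\cO$, this gives
\begin{equation}
\label{e:growth}
\lim_{r\to\infty}\frac{\log Z_r}{r}=\lim_{r\to\infty}\frac{\log|B_r|}{r}=\vartheta
\qquad\Probgr\text{-a.s.}
\end{equation}
Define $\rt:=\varrho t/\log\log t$ and
\[
\tchi:=\inf\big\{\chi_T(\varrho)\colon T\text{ is an infinite tree whose degrees lie in }\supp(D_g)\big\}.
\]
The following is the main theorem of \cite{HKS21}.

\begin{theorem}{\bf [Quenched asymptotics of the total mass]}
\label{t:main}
Under Assumptions {\rm(BD)} and {\rm(DE)}, the total mass of the PAM on $\GW$ satisfies, $(\Prob\times\Probgr)$-almost surely as $t\to\infty$,
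\begin{equation}
\label{e:main}
\frac1t\log U(t)=\varrho\log\Big(\frac{\varrho t\vartheta}{\log\log t}\Big)-\varrho-\tchi+o(1).
\end{equation}
\end{theorem}

\noindent
We prove Theorem~\ref{t:main} in Sections~\ref{s:prep}--\ref{s:proof}. Beyond textbook facts, the only outside input is \eqref{e:growth}.

Let $\cT_k$ be the infinite tree in which all degrees equal $k$.

\begin{theorem}{\bf [Minimal degree is optimal]}
\label{t:min}
Under Assumption {\rm(BD)}, $\tchi=\chi_{\cT_{d_{\min}}}(\varrho)$ for every $\varrho\in(0,\infty)$.
\end{theorem}

\noindent
This was shown in \cite{HKS21} for $\varrho\ge1/\log(d_{\min}+1)$, and the remaining range was left open in \cite[Section~1.6]{HKS21}. We prove Theorem~\ref{t:min} in Appendix~\ref{s:chi}. It is not needed for Theorem~\ref{t:main}.

\subsection{Discussion}
\label{ss:discussion}

The best island in $B_r$ has principal eigenvalue close to $\varrho\log(\vartheta r)-\tchi$, and reaching generation $r$ costs a factor of roughly $(\log r)^{-r}$. Hence $\log U(t)$ should be close to the maximum over $r$ of
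\begin{equation}
\label{e:heur}
t\,[\varrho\log(\vartheta r)-\tchi]-r\log\log r.
\end{equation}
The maximum is attained at $r\sim\rt$ and leads to \eqref{e:main}. The difficulty is to obtain both terms of \eqref{e:heur} in a single upper bound, since the walk may visit many islands, in any order and any number of times.

\medskip\noindent
{\bf The idea.}
Call a site of $B_r$ low if its potential is at most $\frac12\varrho\log r$. In \eqref{e:FK}, multiply the weight of a path by $w$ for every jump between two low sites. The resulting expectation is again governed by a symmetric matrix. Low sites lie below the top of the spectrum by an amount of order $\log r$, so we can take $w$ to be a small multiple of $\log r$ and keep the same bound on the largest eigenvalue. A path that reaches generation $r$ collects at least $r-o(r)$ factors $w$, whatever else it does. Dividing by these factors gives \eqref{e:heur}.

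\medskip\noindent
{\bf What is saved.}
This argument replaces all of \cite[Section~3]{HKS21}: the decomposition into excursions, the estimates up to exit times, the counting of equivalence classes of paths, and the loop erasure. The five lemmas on the potential in \cite[Sections~2.4--2.5]{HKS21} are replaced by one union bound, Lemma~\ref{l:sets}. Our key estimate holds for all large $r$ and all $t$ at once, so no separate spatial truncation is required. The dual variational formula is not used either.

In \cite[Section~5]{HKS21} a version of \eqref{e:main} for the configuration model is deduced from Theorem~\ref{t:main} by a coupling. That deduction makes no further use of path expansions, and we do not repeat it.

\medskip\noindent
{\bf What is borrowed.}
The lower bound follows the strategy of \cite[Section~4.1]{HKS21}, which goes back to \cite{GM98}. Lemma~\ref{l:eig} is the easy half of a duality from \cite{GM98}, combined with the completion of a finite tree used in \cite[Section~2.4]{HKS21}. The union bound in Lemma~\ref{l:sets} appears in that section for small sets, and bounds linear in the size of the set are familiar from greedy lattice animals \cite{CGGK93}. Comparing the principal eigenvalue of a large domain with those of its islands is a theme of \cite{GM98,BK16}. Weighting jumps is a standard exponential tilt, and our use of it is close in spirit to the methods of Combes and Thomas \cite{CT73} and Davies \cite{D93}. What we add is the choice of a symmetric weight of order $\log r$ on the low edges only, and the observation that this suffices.

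\subsection{Outline}

Section~\ref{s:prep} contains elementary lemmas. Section~\ref{s:weights} bounds the mass of the paths that reach a given generation and go no further. Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}, and Appendix~\ref{s:chi} treats the variational problem.

\section{Preliminaries}
\label{s:prep}

Section~\ref{ss:FK} records a Feynman-Kac formula with jump weights, Section~\ref{ss:chi} relates $\tchi$ to eigenvalues, and Section~\ref{ss:islands} controls the potential. In Sections~\ref{s:prep}--\ref{s:weights} we fix a realisation of $\GW$ that satisfies \eqref{e:growth}, and write $d<\infty$ for its maximal degree, the root included. Constants may depend on this realisation.

\subsection{Feynman-Kac formula with jump weights}
\label{ss:FK}

The largest eigenvalue of a symmetric matrix $M$ is denoted by $\lambda(M)$. For a finite set $\Lambda\subset V$, let $H_\Lambda$ be the restriction of $\Delta+\xi$ to $\Lambda$. This is the symmetric $\Lambda\times\Lambda$ matrix with diagonal entries $\xi(x)-\deg(x)$ and off-diagonal entries $\one\{x\sim y\}$, where degrees are taken in $\GW$. For a probability measure $p$ on $\Lambda$,
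\begin{equation}
\label{e:form}
\langle\sqrt p,H_\Lambda\sqrt p\,\rangle=\sum_{x\in\Lambda}p(x)\xi(x)-I_{\GW}(p).
\end{equation}
Note that $I_{\GW}(p)$ depends on the tree only through the edges inside $\Lambda$ and the degrees of the vertices of $\Lambda$.

\begin{lemma}{\bf [Weighted jumps]}
\label{l:FK}
Let $F$ be a set of edges inside $\Lambda$, and let $N_t$ count the jumps of $X$ along $F$, in either direction, up to time $t$. For $w\ge1$, let $M$ be obtained from $H_\Lambda$ by setting $M(x,y)=M(y,x)=w$ for $\{x,y\}\in F$. Then, for $x,y\in\Lambda$,
\begin{equation}
\label{e:FKw}
\E_x\Big[\ee^{\int_0^t\xi(X_s)\,\dd s}\,w^{N_t}\,\one\{X_{[0,t]}\subset\Lambda,\,X_t=y\}\Big]=\ee^{tM}(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The probability that during $[0,t]$ the walk follows a given nearest-neighbour path $x_0,\dots,x_n$, and spends times $s_0,\dots,s_n$ with sum $t$ at these sites, is $\exp\{-\sum_is_i\deg(x_i)\}\,\dd s_1\cdots\dd s_n$. So the left-hand side of \eqref{e:FKw} equals
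\[
\sum_{n\ge0}\ \sum_{\substack{x=x_0\sim\dots\sim x_n=y\\ x_i\in\Lambda}}\
\prod_{i=1}^nM(x_{i-1},x_i)\int_{s_0+\dots+s_n=t}\ee^{\sum_is_iM(x_i,x_i)}\,\dd s_1\cdots\dd s_n.
\]
This is the Duhamel series of $\ee^{tM}(x,y)$ around the diagonal part of $M$.
\end{proof}

The case $F=\emptyset$ is the usual formula for $\ee^{tH_\Lambda}$. The simplex above has volume $t^n/n!$. Keeping in \eqref{e:FK} only the direct path from $\cO$ to $x$, and using $\xi\ge0$, we therefore also get
\begin{equation}
\label{e:sprint}
u(x,s)\ge\ee^{-ds}\,\frac{s^{|x|}}{|x|!}\ge\ee^{-ds}\Big(\frac{s}{|x|}\Big)^{|x|},
\qquad x\ne\cO,\ s>0.
\end{equation}

\subsection{The constant $\widetilde\chi$}
\label{ss:chi}

For a finite set $\Lambda\subset V$, put
\[
\cL(\Lambda):=\sum_{x\in\Lambda}\ee^{\xi(x)/\varrho}.
\]

\begin{lemma}{\bf [Eigenvalue of a connected set]}
\label{l:eig}
If $\Lambda\subset V\setminus\{\cO\}$ is non-empty, finite and connected, then $\lambda(H_\Lambda)\le\varrho\log\cL(\Lambda)-\tchi$.
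\end{lemma}

\begin{proof}
The off-diagonal entries of $H_\Lambda$ are non-negative, so $\lambda(H_\Lambda)$ equals \eqref{e:form} for some probability measure $p$ on $\Lambda$. By Jensen's inequality,
\[
\sum_xp(x)\xi(x)+\varrho J(p)
=\varrho\sum_{x\colon p(x)>0}p(x)\log\frac{\ee^{\xi(x)/\varrho}}{p(x)}\le\varrho\log\cL(\Lambda).
\]
It remains to show that $I_{\GW}(p)+\varrho J(p)\ge\tchi$. Keep $\Lambda$ and the edges that leave it, and continue each of these edges by an infinite branch in which all vertices have degree $d_{\min}$. Since $\cO\notin\Lambda$, the result is an infinite tree $T$ with degrees in $\supp(D_g)$. Moreover $I_T(p)=I_{\GW}(p)$, which proves the claim.
\end{proof}

\begin{lemma}{\bf [Finite support suffices]}
\label{l:finite}
For a locally finite tree $T$, the infimum defining $\chi_T(\varrho)$ may be restricted to measures with finite support.
\end{lemma}

\begin{proof}
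Given $p$ and a small $\delta>0$, the function $q_\delta:=((\sqrt p-\delta)^+)^2$ has finite support. Let $c_\delta$ be its sum and put $p_\delta:=q_\delta/c_\delta$. As $\delta\downarrow0$ we have $q_\delta\uparrow p$ and $c_\delta\uparrow1$. The map $h\mapsto(h-\delta)^+$ is $1$-Lipschitz, so $I_T(p_\delta)\le I_T(p)/c_\delta$. Also,
\[
J(p_\delta)=\log c_\delta-c_\delta^{-1}\sum_xq_\delta(x)\log q_\delta(x)\longrightarrow J(p)
\]
by monotone convergence, because $-h\log h$ increases on $[0,1/\ee]$ and $p$ exceeds $1/\ee$ at no more than two vertices.
\end{proof}

\subsection{Connected sets and islands}
\label{ss:islands}

The next lemma is the only estimate on the potential that the upper bound needs.

\begin{lemma}{\bf [Potential on connected sets]}
\label{l:sets}
For every $\theta>\vartheta$ there is a $C\in(0,\infty)$ such that, $\Prob$-almost surely for all large $r$,
\begin{equation}
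\label{e:sets}
\cL(\Lambda)\le\theta r+C|\Lambda|\qquad\text{for all connected }\Lambda\subset B_r.
\end{equation}
\end{lemma}

\begin{proof}
Pick $a\in(\vartheta/\theta,1)$. By \eqref{e:tail}, $m:=\Expec[\exp\{a\,\ee^{\xi(\cO)/\varrho}\}]$ is finite. Define $C$ by $d^2m\,\ee^{-aC}=\frac12$. A connected set of $n$ vertices is the range of a path with $2(n-1)$ steps, namely its depth-first traversal. Hence $B_r$ contains at most $|B_r|d^{2n}$ such sets. By Markov's inequality, \eqref{e:sets} fails with probability at most
\[
\sum_{n\ge1}|B_r|\,d^{2n}\,m^n\,\ee^{-a(\theta r+Cn)}=|B_r|\,\ee^{-a\theta r}.
\]
Since $a\theta>\vartheta$, this is summable in $r$ by \eqref{e:growth}, and the Borel-Cantelli lemma applies.
\end{proof}

Define the set of high sites by
\[
\Pi_r:=\big\{x\in B_r\colon\xi(x)>\tfrac12\varrho\log r\big\},
\]
and call its connected components \emph{islands}.

\begin{corollary}{\bf [High sites]}
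\label{c:high}
The following hold $\Prob$-almost surely as $r\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly over the islands $\cC$, $\lambda(H_\cC)\le\varrho\log(\vartheta r)-\tchi+o(1)$.
\item[(b)] Uniformly over $z$ with $|z|=r$, the direct path from $\cO$ to $z$ contains $o(r)$ sites of $\Pi_r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every $\Lambda\subset B_r$ satisfies $|\Lambda\cap\Pi_r|\le\cL(\Lambda)/\sqrt r$.

(a) For an island, \eqref{e:sets} therefore gives $(1-C/\sqrt r)\,\cL(\cC)\le\theta r$. Letting $\theta\downarrow\vartheta$ along a sequence, we get $\cL(\cC)\le(\vartheta+o(1))r$. Since $\cO\notin\Pi_r$ for large $r$, Lemma~\ref{l:eig} applies.

(b) The path is a connected set of $r+1$ vertices. By \eqref{e:sets}, it contains at most $(\theta r+C(r+1))/\sqrt r$ sites of $\Pi_r$.
\end{proof}

\section{Jump weights}
\label{s:weights}

Section~\ref{ss:key} states the upper bound that corresponds to \eqref{e:heur}. It is proved in Section~\ref{ss:keyproof}, using an eigenvalue estimate from Section~\ref{ss:spec}.

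\subsection{Key proposition}
\label{ss:key}

Sort the paths by the largest generation that they visit:
\[
U(t)=\sum_{r\ge0}U_r(t),\qquad
U_r(t):=\E_\cO\Big[\ee^{\int_0^t\xi(X_s)\,\dd s}\,\one\Big\{\max_{s\le t}|X_s|=r\Big\}\Big].
\]

\begin{proposition}{\bf [Gain and cost]}
\label{p:key}
$\Prob$-almost surely, for every $\varepsilon>0$ there is an $r_0\ge3$ such that, for all $r\ge r_0$ and all $t>0$,
\begin{equation}
\label{e:key}
\log U_r(t)\le t\,\big[\varrho\log(\vartheta r)-\tchi+\varepsilon\big]-(1-\varepsilon)\,r\log\log r.
\end{equation}
\end{proposition}

\subsection{Eigenvalue of the weighted matrix}
\label{ss:spec}

Let $F_r$ be the set of edges with both endpoints in $B_r\setminus\Pi_r$, and put
\[
w:=\frac{\varrho\log r}{4d}.
\]
We take $r$ so large that $w\ge1$. Let $M_r$ be the matrix of Lemma~\ref{l:FK} for $\Lambda=B_r$, $F=F_r$ and this $w$.

\begin{lemma}{\bf [The weights are free]}
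\label{l:free}
$\Prob$-almost surely as $r\to\infty$,
\[
\lambda(M_r)\le\varrho\log(\vartheta r)-\tchi+o(1).
\]
\end{lemma}

\begin{proof}
Let $\phi\colon B_r\to\R$. An edge $\{x,y\}$ in $B_r$ that does not lie inside an island has either no endpoint or one endpoint in $\Pi_r$. Its contribution to $\langle\phi,M_r\phi\rangle$ is, respectively,
\begin{align*}
2w\,\phi(x)\phi(y)&\le w\,\phi(x)^2+w\,\phi(y)^2&&\text{if }x,y\notin\Pi_r,\\
2\,\phi(x)\phi(y)&\le w^{-1}\phi(x)^2+w\,\phi(y)^2&&\text{if }x\in\Pi_r,\ y\notin\Pi_r.
\end{align*}
The diagonal terms and the edges inside an island $\cC$ make up the quadratic form of $H_\cC$. As each vertex meets at most $d$ edges, we obtain
\[
\langle\phi,M_r\phi\rangle\le
\sum_{\cC}\Big[\lambda(H_\cC)+\frac dw\Big]\sum_{x\in\cC}\phi(x)^2
+\sum_{y\in B_r\setminus\Pi_r}\big[\xi(y)+dw\big]\phi(y)^2.
\]
By Corollary~\ref{c:high}(a) and because $w\to\infty$, the first bracket is at most $\varrho\log(\vartheta r)-\tchi+o(1)$. The second bracket is at most $\frac34\varrho\log r$, which is below this bound for large $r$.
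\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}
\label{ss:keyproof}

\begin{proof}
A path that contributes to $U_r(t)$ stays in $B_r$, and crosses all $r$ edges between $\cO$ and some vertex of generation $r$. A site of $\Pi_r$ meets at most two of these edges. By Corollary~\ref{c:high}(b), the number $N_t$ of jumps along $F_r$ is therefore at least some $n_r=r-o(r)$ that depends neither on the path nor on $t$. Lemma~\ref{l:FK} and the Cauchy-Schwarz inequality give
\begin{align*}
U_r(t)&\le w^{-n_r}\,\E_\cO\Big[\ee^{\int_0^t\xi(X_s)\,\dd s}\,w^{N_t}\,\one\{X_{[0,t]}\subset B_r\}\Big]\\
&=w^{-n_r}\,\langle\delta_\cO,\ee^{tM_r}\one_{B_r}\rangle
\le w^{-n_r}\,|B_r|^{1/2}\,\ee^{t\lambda(M_r)}.
\end{align*}
Here $n_r\log w\sim r\log\log r$ and $\log|B_r|=O(r)$. Now \eqref{e:key} follows from Lemma~\ref{l:free}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

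The lower bound is proved in Section~\ref{ss:lower} and the upper bound in Section~\ref{ss:upper}. Recall that the first term on the right of \eqref{e:main} is $\varrho\log(\vartheta\rt)$.

\subsection{Lower bound}
\label{ss:lower}

We first find a nearly optimal island next to every late generation. Here we use the randomness of both the tree and the potential.

\begin{lemma}{\bf [Existence of good islands]}
\label{l:good}
Let $\varepsilon>0$ and $\theta\in(0,\vartheta)$. There is an $R\in\N$ such that, $(\Prob\times\Probgr)$-almost surely for all large $r$, there are a set $\Lambda\subset B_{r+R}\setminus B_{r-1}$ and a unit vector $\phi\ge0$ in $\ell^2(\Lambda)$ with
\begin{equation}
\label{e:good}
\langle\phi,H_\Lambda\phi\rangle\ge\varrho\log(\theta r)-\tchi-\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:finite}, there are an infinite tree $T$ with degrees in $\supp(D_g)$, a finite connected set $Q$ in $T$, and a probability measure $p$ on $Q$ such that $I_T(p)+\varrho J(p)\le\tchi+\varepsilon$. Put $R:=|Q|$. Choose $v\in Q$ with a neighbour outside $Q$, and root $T$ at that neighbour. Then $Q$ consists of $v$ and some of its descendants, and each $y\in Q$ has $\deg_T(y)-1$ children. Number the children of each vertex, both in $T$ and in $\GW$.

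Call a vertex $z$ in generation $r\ge1$ of $\GW$ \emph{good} if there is a map $\iota\colon Q\to V$ that sends $v$ to $z$, preserves the relation of being the $i$-th child for every $i$, and satisfies
\[
\deg(\iota y)=\deg_T(y),\qquad\ee^{\xi(\iota y)/\varrho}>\theta r\,p(y)\qquad\text{for all }y\in Q.
\]
This event concerns only $z$ and its descendants. Given the tree up to generation $r$, the $Z_r$ vertices of that generation are thus good independently. By \eqref{e:tail}, for large $r$ each is good with probability
\[
c\prod_{y\in Q}\ee^{-\theta rp(y)}=c\,\ee^{-\theta r},
\qquad\text{where }c:=\prod_{y\in Q}\Probgr\big(D_g=\deg_T(y)\big)>0.
\]
So the probability that $Z_r\ge r\ee^{\theta r}$ and yet no vertex of generation $r$ is good is at most $\ee^{-cr}$. By the Borel-Cantelli lemma and \eqref{e:growth}, almost surely every late generation has a good vertex.

For such a vertex, take $\Lambda:=\iota(Q)$ and $\phi(\iota y):=\sqrt{p(y)}$. By \eqref{e:form},
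\[
\langle\phi,H_\Lambda\phi\rangle=\sum_{y\in Q}p(y)\xi(\iota y)-I_T(p)
\ge\varrho\log(\theta r)-\varrho J(p)-I_T(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{e:main}]
For large $t$, put $r:=\lfloor\rt\rfloor$ and $s:=r/\log r<t$, and take $\Lambda$ and $\phi$ from Lemma~\ref{l:good}. Keep only the paths that stay in $\Lambda$ during $[s,t]$. Then
\begin{align*}
U(t)&\ge\sum_{x,y\in\Lambda}u(x,s)\,\ee^{(t-s)H_\Lambda}(x,y)\\
&\ge\min_{x\in\Lambda}u(x,s)\,\langle\phi,\ee^{(t-s)H_\Lambda}\phi\rangle
\ge\min_{x\in\Lambda}u(x,s)\,\ee^{(t-s)\langle\phi,H_\Lambda\phi\rangle}.
\end{align*}
The first step uses the Markov property and Lemma~\ref{l:FK}. The second holds because $0\le\phi\le1$ and the entries of $\ee^{(t-s)H_\Lambda}$ are non-negative. The third is Jensen's inequality in an eigenbasis of $H_\Lambda$.

Since $|x|=r+O(1)$ on $\Lambda$, \eqref{e:sprint} gives
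\[
\min_{x\in\Lambda}\log u(x,s)\ge-(1+o(1))\,r\log\log r=-\varrho t+o(t).
\]
Together with \eqref{e:good} and $s\log r=r=o(t)$, this yields
\[
\frac1t\log U(t)\ge\varrho\log(\theta\rt)-\varrho-\tchi-\varepsilon+o(1).
\]
Let $\varepsilon\downarrow0$ and $\theta\uparrow\vartheta$ along sequences.
\end{proof}

\subsection{Upper bound}
\label{ss:upper}

It remains to sum \eqref{e:key} over $r$.

\begin{proof}[Proof of the upper bound in \eqref{e:main}]
By \eqref{e:growth} and Fubini's theorem, the conclusion of Proposition~\ref{p:key} holds $(\Prob\times\Probgr)$-almost surely. Fix $\varepsilon\in(0,\frac12)$ and put $b:=1-2\varepsilon$. The terms with $r<r_0$ add up to at most $\exp\{t\max_{B_{r_0}}\xi\}$. Using \eqref{e:key} for $r_0\le r\le\sqrt t$, we get
\begin{equation}
\label{e:near}
\sum_{r\le\sqrt t}U_r(t)\le\exp\big\{\tfrac12\varrho t\log t+O(t)\big\}.
\end{equation}
For large $t$ and all $r>\sqrt t$ we have $(1-\varepsilon)\log\log r\ge b\log\log t+1$. Write $h:=r/\rt$, so that $r\log\log t=\varrho th$. Then \eqref{e:key} gives
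\[
\log U_r(t)\le t\,\big[\varrho\log(\vartheta\rt)-\tchi+\varepsilon+\varrho(\log h-bh)\big]-r.
\]
Now $\log h-bh\le-1-\log b$ for all $h>0$, and $\sum_{r\ge1}\ee^{-r}<1$. Hence
\begin{equation}
\label{e:far}
\sum_{r>\sqrt t}U_r(t)\le\exp\big\{t\,[\varrho\log(\vartheta\rt)-\varrho-\tchi+\varepsilon-\varrho\log b]\big\}.
\end{equation}
As $\log\rt\sim\log t$, the bound in \eqref{e:near} is eventually smaller than the bound in \eqref{e:far}. So $U(t)$ is at most twice the latter. Letting $\varepsilon\downarrow0$ completes the proof of Theorem~\ref{t:main}.
\end{proof}

\begin{remark}{\bf [Slowly growing degrees]}
Suppose that $\supp(D_g)$ is infinite, that \eqref{e:growth} holds, and that the maximal degree $d_r$ in $B_{2r}$ is $(\log r)^{o(1)}$ almost surely. This is the degree bound that the tail assumption of \cite{HW22} provides. The proof above applies with $d$ replaced by $d_r$. Indeed, the walk does not explode because $\sum_r1/d_r=\infty$, and the constant in Lemma~\ref{l:sets} becomes $O(\log d_r)=o(\sqrt r)$. The only other places where $d$ matters are the relations $d/w\to0$, $\log w\sim\log\log r$ and $d\,s=o(r)$, and these remain true.
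\end{remark}

\appendix

\section{Analysis of $\widetilde\chi(\varrho)$}
\label{s:chi}

We prove Theorem~\ref{t:min} by rearranging a measure from an arbitrary tree onto $\cT_{d_{\min}}$. For $T=\cT_{d_{\min}}$ the inequality below is due to Pruss \cite{P98}, and Steinerberger \cite{S22} derived it from isoperimetry. We take the isoperimetric route and observe that it can compare two different trees. Related eigenvalue inequalities for non-regular trees are in \cite{BL07}.

List the vertices of $\cT_{d_{\min}}$ as $y_1,y_2,\dots$ in breadth-first order: first any vertex $y_1$, then its neighbours, then the unlisted neighbours of $y_2$, then those of $y_3$, and so on.

\begin{lemma}{\bf [Rearrangement]}
\label{l:rearr}
Let $T$ be a locally finite tree with all degrees at least $d_{\min}$, and let $p$ be a probability measure on $T$ with finite support. List the vertices of $T$ so that $p(x_1)\ge p(x_2)\ge\cdots$, and put $p^*(y_i):=p(x_i)$. Then $I_{\cT_{d_{\min}}}(p^*)\le I_T(p)$.
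\end{lemma}

\begin{proof}
Put $a_k:=\sqrt{p(x_k)}-\sqrt{p(x_{k+1})}\ge0$. An edge $\{x_i,x_j\}$ with $i<j$ contributes $(a_i+\dots+a_{j-1})^2$ to $I_T(p)$. Expanding the squares, we get
\[
I_T(p)=\sum_{k,l\ge1}a_k\,a_l\,n(k\wedge l,\,k\vee l),
\]
where, for $k\le l$, $n(k,l)$ is the number of edges $\{x_i,x_j\}$ with $i\le k$ and $j>l$. The same formula holds for $p^*$, with the corresponding counts $n^*(k,l)$ in $\cT_{d_{\min}}$. With $m_k:=(d_{\min}-1)k+2$, it thus suffices to show that
\[
n(k,l)\ge(m_k-l)^+=n^*(k,l),\qquad k\le l.
\]

At most $k-1$ edges of $T$ have both endpoints in $S:=\{x_1,\dots,x_k\}$. So at least $d_{\min}k-(k-1)=m_k-1$ edges meet $S$. These edges form a forest, and hence cover at least $m_k$ vertices. At least $m_k-l$ of those vertices have index above $l$, and each of them is joined to $S$ by an edge. This proves the inequality.

In $\cT_{d_{\min}}$ the set $\{y_1,\dots,y_k\}$ is connected. Its outer neighbours are exactly $y_{k+1},\dots,y_{m_k}$, and each is joined to it by a single edge. This proves the equality.
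\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
Let $T$ be an infinite tree with degrees in $\supp(D_g)$. Since $J(p^*)=J(p)$, Lemmas~\ref{l:finite} and~\ref{l:rearr} give $\chi_T(\varrho)\ge\chi_{\cT_{d_{\min}}}(\varrho)$. The claim follows because $\cT_{d_{\min}}$ is itself such a tree.
\end{proof}

\end{document}
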